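# Internal sconing with equations, and decidable conversion for dependent type theory with strict sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the relative induction principles of Bocquet, Kaposi and Sattler to contexts that carry equations, in any Grothendieck topos with enough points. We use the extension to prove normalization and decidability of conversion for Martin-Löf type theory with universes and the judgmental η law for binary sums. This answers a question recorded as open by Cavallo and Höfer in 2026.

## 1. Introduction

### Previous results

A *relative induction principle* takes a displayed higher-order model in a presheaf topos and returns a section of its scone, internally to that topos. Bocquet, Kaposi and Sattler [4] prove four such principles: for the terminal category, renamings, cubes, and cubical renamings. In each case the contexts are freely generated by variables, and the proof uses a universal property of the index category. Their main application is normalization for a theory with Π-types.

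Bocquet [3] extended the framework to arbitrary second-order generalized algebraic theories, and Uemura [17] developed an ∞-categorical counterpart for renamings. Normalization by gluing is known for universes [6], cubical type theory [16], multimodal type theory [10], and polymorphic cumulative universes [15].

None of these normalization theorems covers the η law for binary sums. For Γ, z : A+B ⊢ t : C and Γ ⊢ s : A+B, this law says

  t[s/z] = case(x. t[inl x/z], y. t[inr y/z], s).  (η₊)

For simple types, equality with (η₊) is decidable [9, 1]; see also [2, 14]. For dependent types, Maillard [11] has proposed a normalization-by-evaluation approach to Booleans. Cavallo and Höfer [5, Remark 3.4] record decidability for intensional type theory with (η₊) as an open problem. They also note that the η law for the empty type makes conversion undecidable.

### New results

**Theorem A**, stated in §2, is a relative induction principle for models whose stalks are presented by variables *and equations*. It gives a necessary and sufficient condition for the section to exist, and it proves uniqueness. It applies to sheaves as well as presheaves, and needs no universal property of the index category. The four principles of [4] are special cases.

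The main result is its application. Let T be Martin-Löf type theory with Π, Σ and unit types with η, an empty type, natural numbers, intensional identity types, a hierarchy of universes, and binary sums with (η₊). The precise definition is in §3.

**Theorem B.** The following hold for T.

1. There is a computable function nf from closed terms to a set of finite canonical forms with decidable equality, such that terms t, t′ : A are convertible if and only if nf(t) = nf(t′).
2. Conversion of terms and of types is decidable in every context.
3. In every context, Π, Σ, + and Id are injective. Conversion admits strengthening: if Γ ⊢ t, t′ : A and Γ, x : B ⊢ t = t′, then Γ ⊢ t = t′.

**Corollary C.** Conversion is decidable for intensional type theory with one universe and (η₊), the theory in the question of [5].

### Method and credit

To obtain unique normal forms, one moves a case distinction out of every binder whose variable it does not mention. With dependent types, showing that the moved test is still well typed requires strengthening. But strengthening is normally a consequence of normalization.

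We avoid this circle by using two kinds of normal form. *Normal expressions* are typed but not unique. *Canonical forms* are untyped, and are computed from normal expressions. We prove that normal expressions exist (§6), that equal terms have equal canonical forms (§7), and that distinct terms have distinct canonical forms (§8).

The normalization model follows Coquand [6] and [4]. The canonical forms adapt the irredundant sets of guards of [1]. Lemma 3 uses the decomposition operations of universal algebra [12]. Sections 7 and 8 are in the tradition of Henkin's construction and of the completeness theorems in [8, 7].

We work in ZFC with Grothendieck universes 𝒰₀ ∈ 𝒰₁ ∈ ⋯, where ℕ ∈ 𝒰₀. The same letters denote their Hofmann–Streicher liftings to presheaf toposes. The decision procedure is a terminating search, and we claim no complexity bound.

## 2. Relative induction with equations

Fix a finitary many-sorted essentially algebraic theory with a distinguished total operation ∂ : Tm → Ty. A family of such operations is handled by taking disjoint unions. The intended example is the theory of contextual models of a type theory, where ∂ sends a closed term to its type.

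An *induction problem* in a Grothendieck topos consists of:

- a morphism of models p : E → M;
- an object V of variables, with a map v : V → Tm_M;
- a *method* m, which assigns to x ∈ V and A′ ∈ Ty_E with pA′ = ∂v(x) an element m(x,A′) ∈ Tm_E such that p m(x,A′) = v(x) and ∂m(x,A′) = A′.

A *solution* is a morphism ⟦−⟧ : M → E that is a section of p and satisfies

  ⟦v(x)⟧ = m(x, ⟦∂v(x)⟧).  (1)

For a problem in Set, a *presentation* is a continuous ordinal-indexed chain (M_α) from the initial model to M. Each successor step does one of two things:

- **(G)** it freely adjoins an element of Tm with a prescribed value of ∂ in M_α;
- **(R)** it imposes an equation between two elements of M_α.

The steps (G) must be in bijection with V, with v(x) the image of the corresponding generator.

A *partial solution* at stage α is a morphism M_α → E over M that satisfies (1) for the generators adjoined so far. The presentation is *respected* if, at each step (R), every partial solution at that stage identifies the two sides of the equation.

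**Theorem A.** Consider an induction problem in a Grothendieck topos with a conservative family of points. Suppose a presentation is given for its stalk at each of these points; no compatibility between them is required. Then the problem has at most one solution. It has one if and only if all the given presentations are respected.

*Proof.* First work in Set. By transfinite induction there is at most one partial solution at each stage. If the presentation is respected, partial solutions exist at every stage. We start by initiality, define the image of a new generator by (1), factor through each quotient, and take colimits at limit stages. Conversely, a solution restricts to the unique partial solutions, so the presentation is respected.

We also record the following fact.

(∗) A submodel of M that contains v(x) whenever it contains ∂v(x) is all of M.

Indeed, by transfinite induction every M_α → M factors through it.

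In a general topos, a solution induces a solution at each stalk. This proves uniqueness and necessity.

For sufficiency, let E′ ⊆ E be the least submodel closed under m. It is the union of a countable chain built from finite limits, images and unions, so its formation commutes with stalks.

Consider a stalk, with its solution s. The image of s is the equalizer of sp and the identity, hence a submodel. It is closed under m by (1), so it contains E′. On the other hand, s⁻¹(E′) is all of M by (1) and (∗). Thus E′ is exactly the image of s.

So p : E′ → M is bijective at every stalk, and is an isomorphism. Its inverse satisfies (1), because both sides of (1) lie in E′ over v(x). ∎

To recover the principles of [4], take the points of the presheaf topos given by evaluation at objects. Take E to be the contextual core of the total model of the scone. The stalk of M at a context is obtained by freely adjoining the variables of that context [4, Appendix A].

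For the terminal category and for renamings there are no steps (R). In the two cubical cases V also contains the endpoints. Adjoin these as generators and equate them with 0 and 1. These two equations are respected precisely when int•(0) = 0• and int•(1) = 1•, which are the hypotheses in [4].

## 3. The type theory and its models

### Definition

We allow general universe levels, because Corollary C needs them. A *level system* is a decidable set L generated by an element o and computable operations

  ℓ_U, ℓ_Id : L → L,  ℓ_Π, ℓ_Σ, ℓ_+ : L × L → L.

It must admit a function rk : L → ℕ such that no operation has smaller rank than one of its arguments, and rk ℓ_U(i) > rk i. The usual hierarchy is L = ℕ, with successor, identity and maximum. We prove Theorem B for every level system.

Every type of T has a level. The types 𝟘, 𝟙 and N have level o, and the other formers act on levels by the corresponding operations. The theory has:

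- universes U_i, with a substitution-stable bijection, left implicit, between terms of U_i and types of level i;
- Π, Σ and 𝟙, with their β and η laws;
- binary sums, with dependent elimination, the β laws and (η₊);
- 𝟘, N and Id, with their constructors, eliminators and β laws.

We write families as functions into universes, as in ΠAB with B : A → U_j. The last three eliminators are presented as constants:

- abort : Π(C : 𝟘 → U_j)(z : 𝟘). C z
- ind : Π(C : N → U_j)(c : C zero)(g : Πn. C n → C(suc n))(z : N). C z
- idrec : Π(A : U_i)(a : A)(C : Πb. Id A a b → U_j)(c : C a refl)(b : A)(z : Id A a b). C b z

The type N may be omitted throughout the paper.

A *model* is a contextual category with families with this structure, and morphisms are strict. Models are described by a finitary, recursively axiomatized, essentially algebraic theory. Its sorts of contexts, substitutions, types and terms are indexed by levels and lists of levels. Products and filtered colimits are computed sortwise.

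Write S for the initial model. Conversion is equality in S. From now on, terms and types of a model are closed unless a context is displayed.

The model M[x:A] of telescopes over x : A is the free extension of M by a term of type A. Indeed, a morphism out of M extends by substituting the chosen term for x. The extension is unique because every term of M[x:A] is obtained by applying a term of M to x and the other variables.

Put Bool = 𝟙+𝟙, and let tag : A+B → Bool send inl to true and inr to false. For b : Bool, write M/b and M/¬b for the models obtained by imposing b = true and b = false.

Call M *trivial* if true = false. In that case any two terms of the same type are equal, by case distinction on true = false. The standard set model shows that S is nontrivial.

### Splitting a model along a Boolean

**Lemma 1.** Every level has an inhabited type in S. The premises of every axiom of the essentially algebraic theory can be satisfied in S, and hence in every model.

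*Proof.* The first claim follows by induction on levels, using 𝟙, U_i, Id A a a, A → B, A × B and A+B.

For the second, use these inhabited types for all context entries and type parameters, with all families constant. The required terms and substitutions are built from the chosen inhabitants and the constructors. No premise asks for a term of 𝟘, since abort is a constant. ∎

**Lemma 2.** In every model, inl and inr are injective. If tag s = true, then s = inl a for some a. If tag s = false, then s = inr b for some b.

*Proof.* Choose a₀ : A₀ with A₀ of the same level as A. Put F(b) = if b then A else A₀. Define left(z) : F(tag z) by left(inl a) = a and left(inr b) = a₀. This shows that inl is injective.

Define k(b) : F(b) → A+B → A+B by k(true) a z = inl a and k(false) a z = z. By (η₊), k(tag z)(left z) z = z. If tag s = true, this gives s = inl(left s). The other case is symmetric. ∎

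The law (η₊) permits case distinction on a variable. The next lemma permits it on an arbitrary Boolean term, even when that term cannot be abstracted from the surrounding types.

**Lemma 3.** If two elements of M become equal in both M/b and M/¬b, they are equal in M.

*Proof.* Evaluation at true and false gives a morphism M[z:Bool] → M × M. It is bijective on terms of each type: abstract over the rest of the context, then use the β and η laws for sums and the η law for 𝟙. It is therefore bijective on types, which are terms of universes. By induction on length, it is bijective on contexts and substitutions. So it is an isomorphism.

Compose its inverse with z ↦ b to get a morphism d : M × M → M. Then d(x,x) = x and d(true,false) = b. Moreover,

  d(d(x,y),u) = d(x,u) = d(x,d(y,u)).  (2)

To see (2), note that the construction of d is natural in (M,b). For b = true and b = false it gives the two projections. For the model M × M with Boolean (true,false), it therefore gives ((x₁,x₂),(y₁,y₂)) ↦ (x₁,y₂), which satisfies (2). The identities transfer to M along the surjective morphism d.

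On each sort, put x ∼ y if d(x,u) = d(y,u) for all u. By (2), this is equivalent to d(x,y) = y, and we always have d(x,u) ∼ x. If an operation f is defined at tuples x ∼ y, then d(fx,fy) = f(d(x,y)) = fy. So M/∼ is a partial algebra, with f[x] = [fx] whenever a representative x lies in the domain of f.

We show that M/∼ is a model. Each axiom has the form Φ ⇒ Ψ, where Φ and Ψ are finite conjunctions of equations between partial terms, and an equation asserts that both sides are defined. Suppose [x] satisfies Φ. By Lemma 1, choose a tuple u satisfying Φ in M.

If a partial term τ has value [y] at [x] and is defined at u, then

  τ(d(x,u)) = d(y, τ(u)).

This follows by induction on τ. For a variable it is the definition of ∼. For an operation, choose representatives of its arguments in its domain and use that d is a morphism.

Hence d(x,u) satisfies Φ in M, so it satisfies Ψ. Since d(x,u) ∼ x, the tuple [x] satisfies Ψ.

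Now b = d(true,false) ∼ true, so M → M/∼ factors through M/b. Thus x = y in M/b implies d(x,y) = y. Symmetrically, x = y in M/¬b implies d(x,y) = x. ∎

## 4. Normal expressions and canonical forms

### Typed normal expressions

A *judgment* in a model is t ⇐ A ("normal") or t ⇒ A ("neutral"), where t : A. The table lists rules for judgments. Semicolons separate different rules. Each symbol carries the levels of its parameters, and U without a subscript is the appropriate universe.

| Symbol | Premises, in order | Conclusion |
|---|---|---|
| app | f ⇒ ΠAB, a ⇐ A | f a ⇒ B a |
| fst; snd | u ⇒ ΣAB | fst u ⇒ A; snd u ⇒ B(fst u) |
| outl | inl a ⇒ A+B | a ⇒ A |
| outr | inr b ⇒ A+B | b ⇒ B |
| ε = abort; ind; idrec | a₁ ⇐ A₁, …, a_k ⇐ A_k, z ⇒ Z | ε a₁ … a_k z ⇒ its type |
| pair | a ⇐ A, b ⇐ B a | (a,b) ⇐ ΣAB |
| inl | a ⇐ A | inl a ⇐ A+B |
| inr | b ⇐ B | inr b ⇐ A+B |
| ⋆; zero; refl | none | ⋆ ⇐ 𝟙; zero ⇐ N; refl ⇐ Id A a a |
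| suc | t ⇐ N | suc t ⇐ N |
| Π; Σ | A ⇐ U_i, B ⇐ (A → U_j) | ΠAB ⇐ U; ΣAB ⇐ U |
| + | A ⇐ U_i, B ⇐ U_j | A+B ⇐ U |
| Id | A ⇐ U_i, a ⇐ A, b ⇐ A | Id A a b ⇐ U |
| 𝟘; 𝟙; N; U_i | none | that type ⇐ U |
| up_𝟘; up_N; up_Id; up_U | t ⇒ C, with C of the indicated form | t ⇐ C |
| up | A ⇒ U_i, t ⇒ A | t ⇐ A |

In the row for ε, the types A₁, …, A_k, Z are the successive argument types of that constant. An *instance* of a rule is a choice of its parameters in the model.

**Lemma 4.** Suppose Π, Σ, + and Id are injective in a model. Take two instances of the same rule. If its conclusion is normal, assume the two conclusions have the same type.

1. If the first k premises agree and the next premise is normal, that premise has the same type in both instances.
2. If all premises agree, the instances are equal.

*Proof.* For app, fst, snd, outl and outr, injectivity recovers A and B from the first premise. For outl and outr, Lemma 2 then recovers the term. For pair, inl, inr and refl, injectivity applies to the type of the conclusion. For up_Id it applies to the type of the premise. Every other parameter is the subject of a premise. In each row, the type of a normal premise involves only parameters already recovered. ∎

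Fix a countably infinite set of names. *Expressions*, up to renaming of bound names, are

  e ::= x | c(e₁,…,e_k) | λx.e | if(e,e₁,e₂),

where c is a symbol of the table or an extra constant ⊥.

An *environment* ρ is a finite partial map from names to typed terms of M. Define M,ρ ⊢ e : J inductively by the following rules. We leave images under canonical morphisms implicit.

- **(var)** If ρ(x) is t : A, then x : t ⇒ A.
- **(c)** If e₁, …, e_k derive the premises of an instance of c, then c(e₁,…,e_k) derives its conclusion.
- **(λ)** If x ∉ dom ρ and M[x:A], (ρ, x ↦ x) ⊢ e : f x ⇐ B x, then M,ρ ⊢ λx.e : f ⇐ ΠAB.
- **(if)** Suppose M,ρ ⊢ n : s ⇒ A+B. If e₁ derives t ⇐ C in M/tag s and e₂ derives it in M/¬tag s, then M,ρ ⊢ if(n,e₁,e₂) : t ⇐ C.
- **(⊥)** If M is trivial, then ⊥ : t ⇐ A.

If e : t ⇐ A, we call e a *normal expression* of t. Its free names lie in dom ρ.

**Lemma 5.** Derivations are preserved, with their height, by model morphisms, by enlarging ρ, and by permuting names. A judgment derivable in the colimit of a sequence M₀ → M₁ → ⋯ is derivable, with the same expression, at a finite stage.

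*Proof.* Use induction on derivations, for all models and sequences at once. The constructions M[x:A], M/b and M/¬b are functorial and commute with sequential colimits, by their universal properties. Each rule involves finitely many elements and equations, which appear at a finite stage. ∎

### Untyped canonical forms

The set P of *canonical forms* is generated by

  r ::= x | c(r₁,…,r_k) | λx.(G,τ),

again up to renaming of bound names. Here G is a finite set of canonical forms, each having x free, and τ : {0,1}^G → P is a function that depends on every coordinate. The binder covers both G and the values of τ.

Canonical forms are finite objects with decidable equality. The members of G and the values of τ have smaller height than λx.(G,τ).

Let P_x be the set of forms in which x is free. A function {0,1}^(P_x) → P that factors through finitely many coordinates is represented by exactly one such table (G,τ).

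An *oracle* is a function ω : P → {0,1}. Suppose r is an abstraction and the name a is not free in r. Write r = λa.(G,τ), and put r @_ω a = τ(ω|G).

Evaluate expressions to canonical forms as follows.

- |x|_ω = x and |c(e₁,…,e_k)|_ω = c(|e₁|_ω,…,|e_k|_ω).
- |if(n,e₁,e₂)|_ω is |e₁|_ω if ω(|n|_ω) = 1, and |e₂|_ω otherwise.
- |λx.e|_ω = λx.(G,τ), where (G,τ) represents ξ ↦ |e|_(ω[ξ]). Here ξ ranges over {0,1}^(P_x), and ω[ξ] is ω overwritten by ξ on P_x.

Thus tests that mention x are tabulated at its binder, and all other tests are passed outwards. The next lemma shows that the last clause is well defined.

**Lemma 6.** From e one can compute a finite set Q(e) ⊆ P such that |e|_ω depends only on ω|Q(e), and is computable from it. Names free in |e|_ω or in a member of Q(e) are free in e. If a is not free in λx.e, then

  |λx.e|_ω @_ω a = |e[a/x]|_ω.  (3)

If e is a normal expression in the empty environment, then Q(e) = ∅. We then write |e| for its value.

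*Proof.* Put

- Q(x) = ∅ and Q(c(e₁,…,e_k)) = ⋃ Q(e_i);
- Q(λx.e) = Q(e) ∖ P_x;
- Q(if(n,e₁,e₂)) = Q(n) ∪ Q(e₁) ∪ Q(e₂) ∪ {|n|_ω : ω an oracle}.

The claims about dependence, computability and free names follow by simultaneous induction.

Evaluation commutes with permutations of names. The transposition of x and a fixes every member of Q(λx.e) and every value of λx.e. Hence |λx.e|_ω = |λa.e[a/x]|_ω, so evaluation respects renaming of bound names. Taking ξ = ω|P_a gives (3).

Finally, every table rule with a neutral conclusion has a neutral premise. So every value of an expression deriving a neutral judgment has a free name. For a normal expression e, every member of Q(e) therefore has a free name. If e is closed, this forces Q(e) = ∅. ∎

## 5. The normalization model

We will use the following construction twice. Work internally to a presheaf topos, with a model M.

A *normal-form algebra* over M consists of 𝒰₀-small families Var(A) and D(J), indexed by types and judgments, with a map from Var(A) to terms of A that we leave implicit. It has these operations:

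- for each instance of a table rule c, an operation c from the D's of its premises to the D of its conclusion;
- var : (x : Var(A)) → D(x ⇒ A);
- lam : ((x : Var(A)) → D(f x ⇐ B x)) → D(f ⇐ ΠAB);
- split : D(s ⇒ A+B) → {a | s = inl a} + {b | s = inr b}.

No equations are required.

From such an algebra we construct a displayed higher-order model in the sense of [4]. A *displayed type* A• over a type A of level i consists of

- a family R(t) ∈ 𝒰_(rk i), for t : A;
- an element q ∈ D(A ⇐ U_i);
- maps ↑ : D(t ⇒ A) → R(t) and ↓ : R(t) → D(t ⇐ A).

A *displayed term* over t is an element of R(t). A displayed family B• assigns a displayed type B•(α) over B a to each a : A and α ∈ R_A(a). We omit the subscripts on ↑ and ↓, which are determined by typing.

**Universes.** R(A) is the set of displayed types over A, and ↓A• is its component q. For n ∈ D(A ⇒ U_i), the displayed type ↑n has R(t) = D(t ⇒ A), q = up_U(n), ↑ = id and ↓ = up(n,−).

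**Functions.** R(f) consists of the functions φ sending each a and α ∈ R_A(a) to an element of R_(B•(α))(f a). Abstraction and application are those of the metatheory. Put

  (↑n)(α) = ↑app(n,↓α),  ↓φ = lam(x ↦ ↓φ(↑var x)).

**Pairs and unit.** R(u) consists of pairs of α ∈ R_A(fst u) and β ∈ R_(B•(α))(snd u). Put ↑n = (↑fst(n), ↑snd(n)) and ↓(α,β) = pair(↓α,↓β). For 𝟙, R is a singleton and ↓ returns ⋆.

**Sums.** Put

  R(s) = {(a,α) | s = inl a, α ∈ R_A(a)} + {(b,β) | s = inr b, β ∈ R_B(b)}.

The displayed injections inl•, inr• and the displayed eliminator are those of this coproduct. The β laws hold by definition, and (η₊) holds by case analysis on an element of R(s).

Put ↓inl•α = inl(↓α) and ↓inr•β = inr(↓β). Let ↑n be inl•(↑outl(n)) or inr•(↑outr(n)), according to split(n).

**Empty, natural number and identity types.**

- For 𝟘, R(z) = D(z ⇒ 𝟘) and ↑ = id.
- For N, R is the inductive family generated by zero•, suc• and ↑.
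- For Id A a b with displayed endpoints α and β, put R(z) = D(z ⇒ Id A a b) + {refl• | (a,α) = (b,β) and z = refl}. The map ↑ is the first injection.

In these three cases, ↓ sends ↑n to up_𝟘(n), up_N(n) or up_Id(n), and commutes with the constructors. The eliminators are defined on constructors by their β laws, and on ↑n by

  ε•(α₁,…,α_k,↑n) = ↑ε(↓α₁,…,↓α_k,n).

**Codes.** For each type former, q is obtained by applying its table rule to the ↓'s of its arguments. For example, q for ΠAB is Π(↓A•,↓B•), where ↓B• = lam(x ↦ ↓B•(↑var x)).

The β and η laws for Π, Σ and 𝟙 are inherited from the metatheory. The conditions on rk ensure that each R has the required size. This completes the displayed model.

Sconing [4, 3] turns it into a model E with a morphism p : E → M. We recall how. A context of E is a context Γ of M with displayed data for its entries. By iterated dependent sums, it determines a set of *valuations* over each closed substitution γ into Γ. A type of E is a type A over Γ, together with a function sending each valuation over γ to a displayed type over A[γ]. Terms are defined likewise.

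Substitution is composition, and all other operations act one valuation at a time. So the equations of T hold pointwise. The closed types and terms of E are those of M paired with displayed ones.

## 6. Existence of normal expressions

Call (M,ρ) *decisive* if M is nontrivial and tag s is true or false whenever M,ρ ⊢ n : s ⇒ A+B. A *Boolean quotient* of M is the colimit of a sequence starting at M, each step of which has the form M′ → M′/b or M′ → M′/¬b.

**Lemma 7.** Let M be countable, let ρ be an environment, and let t, t′ : A. Each of the following properties, if it holds in M, holds in some decisive Boolean quotient of M.

1. t ≠ t′.
2. t has no normal expression.

*Proof.* Suppose the property holds in M′, and M′,ρ ⊢ n : s ⇒ B+C. Then it holds in M′/tag s or in M′/¬tag s. This follows from Lemma 3 in the first case and from rule (if) in the second.

Repeat this choice, dovetailing so that every neutral judgment of sum type derivable at any stage is eventually treated. This is possible because every stage is countable. If there is nothing to treat, quotient by true.

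The property holds in the colimit, since equality and derivability there arise at finite stages (Lemma 5). Neither property can hold in a trivial model. By Lemma 5 again, every neutral judgment of sum type derivable in the colimit has been treated. ∎

Define a tree W of *worlds*, each carrying a countable decisive pair (M_w,ρ_w). The root is (S,∅). It is decisive because no neutral judgment is derivable in the empty environment.

A child of w is specified by a new name x, a type A of M_w, and a sequence defining a decisive Boolean quotient of M_w[x:A], with environment (ρ_w, x ↦ x). With fixed constructions of the colimits, W is a small set. Write w ≤ w′ if w′ is w or a descendant of w.

In the topos Set^W, the models M_w form an internal model M. Let Var(A), at w, be the set of names in dom ρ_w whose type is A.

Let D be the inductive family generated by var, lam and the table rules. The parameters of each instance are among the arguments of its constructor. In particular, constructors are disjoint and injective in all their arguments.

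**Lemma 8.**

1. If D(J) has an element at w, then some expression derives J in (M_w,ρ_w).
2. Internally, if f, f′ : ΠAB and f x = f′ x for every x : Var(A), then f = f′.

*Proof.* For (1), the derivable judgments form a subpresheaf by Lemma 5. It is closed under var and the table rules. For lam, the hypothesis gives a normal expression of f x at every child of w that adjoins x : A. By Lemma 7(2), f x has a normal expression in M_w[x:A]. Apply rule (λ).

For (2), Lemma 7(1) gives f x = f′ x in M_w[x:A]. Apply η for functions. ∎

By Lemma 8(1), decisiveness and Lemma 2, an element of D(s ⇒ A+B) forces s to be an injection. The side and the argument are unique, so they are natural in the world. This defines split. We now have a normal-form algebra, and §5 gives p : E → M.

Apply Theorem A with V(w) = dom ρ_w and method m(x,A•) = ↑var x. The construction of M_w is a presentation, whose equations have the form b = true or b = false.

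This presentation is respected. A partial solution sends the two sides of such an equation to terms of the type Bool of E(w), lying over the same term b of M_w. The set of such terms is

  R_Bool(b) ≅ {∗ | b = true} + {∗ | b = false}.

It has at most one element, since M_w is nontrivial.

We obtain an internal section ⟦−⟧, and hence an internal function

  norm(t) = ↓⟦t⟧ ∈ D(t ⇐ A).

This function is defined on the quotient models M_w themselves, which is why we need equations in Theorem A.

**Proposition 9.** At every world w:

1. Every term has a normal expression.
2. Π, Σ, + and Id are injective in M_w.
3. If t ≠ t′ : A in M_w, there is w′ ≥ w such that t ≠ t′ at every w″ ≥ w′.

*Proof.* Part (1) follows from norm and Lemma 8(1).

For (2), the section preserves Π. So norm(ΠAB) is an application of the constructor Π whose parameters are A and B. Thus ΠAB determines A, B and their levels. The same argument applies to the other formers. In particular, Lemma 4 holds at every world, and hence internally.

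For (3), we prove the following internally. Let ν and ν′ be elements of the total space of D, either both neutral or both normal at the same type. Then

  ¬¬(ν = ν′) implies ν = ν′.

Use induction on ν and cases on ν′. Their outer constructors must agree, since distinct constructors are disjoint.

- For var, equality of names is decidable.
- For a table rule, corresponding premise witnesses are not-not equal. Treat the premises in order. Lemma 4(1) allows us to apply the induction hypothesis to each of them. Lemma 4(2) then identifies the parameters.
- For lam, part (2) identifies A and B. The induction hypothesis identifies the two bodies at every x : Var(A), and in particular gives f x = f′ x. Lemma 8(2) gives f = f′, and function extensionality gives ν = ν′.

Applying this to norm(t) and norm(t′) shows that ¬¬(t = t′) implies t = t′. In Set^W, the formula ¬¬(t = t′) holds at w exactly when every w′ ≥ w has an extension at which t = t′. Part (3) is the contrapositive. ∎

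## 7. Equal terms have equal canonical forms

Call an oracle ω *generic* if, for any distinct abstractions r and r′, there are infinitely many names a with r @_ω a ≠ r′ @_ω a.

Generic oracles exist. List all pairs of distinct abstractions, each infinitely often, and define ω by finite extensions. At a given step, choose a name a that is fresh for the pair and for everything used so far. Write both abstractions with bound name a. Their tables represent distinct functions, so some assignment to their guards gives distinct values. All these guards contain a, so ω is not yet defined on them. Extend ω by that assignment. At the end, assign any remaining values arbitrarily.

Fix a generic ω. Define a normal-form algebra in Set over the terminal model as follows.

- Every Var(A) is the set of all names, and every D(J) is P.
- The operation var and the table operations are the constructors of P.
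- split(r) chooses the left summand exactly when ω(r) = 1.
- lam(φ) is the abstraction r such that φ(a) = r @_ω a for all but finitely many a, if one exists. Otherwise it is ⊥.

The abstraction in the last clause is unique by genericity.

Let H be the model produced by §5. It is nontrivial, and all its types are inhabited, thanks to ↑. Say that r ∈ P *matches* the judgment α ⇐ A of H if ↓α = r, and that it matches α ⇒ A if α = ↑r.

**Proposition 10.** Suppose M,ρ ⊢ e : J. Let h : M → H be a morphism with h(ρ(x)) = ↑x for every x ∈ dom ρ. Then |e|_ω matches h(J).

*Proof.* Use induction on the height of the derivation. Rule (var) is the hypothesis. Rule (⊥) cannot occur, since H is nontrivial.

For a table rule c, we check that if r₁, …, r_k match the premises, then c(r₁,…,r_k) matches the conclusion.

- For constructors and type formers, this is the definition of ↓ and q.
- For app, fst and snd, it is the definition of ↑.
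- For ε, it is the definition of ε• on ↑n.
- For the up rules, it is the value of ↓↑n. In the last of these rules, the first premise says that the type is ↑r₁.
- For outl, the premise says inl•α = ↑r. The definition of ↑ for sums forces α = ↑outl(r). The case outr is symmetric.

For (if), the induction hypothesis gives h(s) = ↑|n|_ω. So h(tag s) is true if ω(|n|_ω) = 1, and false otherwise. Then h factors through the corresponding quotient, and the induction hypothesis applies to the selected branch.

For (λ), take any name a ∉ dom ρ. Rename the bound name to a, and extend h by a ↦ ↑a. The induction hypothesis and (3) give

  ↓(h(f)(↑a)) = |e[a/x]|_ω = |λx.e|_ω @_ω a.

By the definition of lam, ↓h(f) = |λx.e|_ω. ∎

Let h : S → H be the unique morphism. For every normal expression e of a term t of S in the empty environment, we get

  |e| = ↓h(t).  (4)

Such an e exists by Proposition 9(1). So **nf(t) := |e|** is well defined on conversion classes.

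## 8. Distinct terms have distinct canonical forms

**Proposition 11.** If t ≠ t′ : A in S, then nf(t) ≠ nf(t′).

*Proof.* We construct a model in which t and t′ remain distinct, and in which a canonical form denotes at most one term of a given type.

**Step 1: the model.** Build a chain of worlds w₀ ≤ w₁ ≤ ⋯. By Proposition 9(3), choose w₀ so that t ≠ t′ at all later worlds.

Dovetail over all pairs f, f′ : ΠBC occurring at any stage, treating each pair infinitely often. If f = f′ at the current world w, do nothing. Otherwise f x ≠ f′ x in M_w[x:B], for a new name x. By Lemma 7(1), pass to a child where this inequality holds. By Proposition 9(3), pass to a further world beyond which it always holds.

Let K be the colimit of the models along the chain. Its *variables* are the names introduced along the chain, which we identify with the terms they denote. It has the following properties.

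- **(K1)** K is nontrivial, t ≠ t′ in K, and Π, Σ, + and Id are injective.
- **(K2)** If s ⇒ B+C is derivable in K from finitely many of its variables, then s is an injection.
- **(K3)** If f, f′ : ΠBC agree on all but finitely many variables of type B, then f = f′.

Property (K1) holds at every stage and passes to the colimit. Property (K2) follows from Lemmas 5 and 2 and decisiveness. For (K3), if f ≠ f′ in K, then each of the infinitely many treatments of that pair adds a variable on which they differ.

**Step 2: denotation of canonical forms.** By recursion on the height of r ∈ P, define a relation r ⊩ J to judgments of K, together with a value κ(r) ∈ {0,1}.

- x ⊩ x ⇒ B if x is a variable of K of type B.
- c(r₁,…,r_k) ⊩ J if J is the conclusion of an instance of c whose premises J_i satisfy r_i ⊩ J_i.
- For an abstraction r, we have r ⊩ f ⇐ ΠBC if r @_κ a ⊩ f a ⇐ C a for all but finitely many variables a of type B.
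- κ(r) = 1 exactly when r ⊩ inl b ⇒ B+C for some B, C and b.

The relation holds in no other cases. The recursion is well founded, because r @_κ a consults κ only at forms of smaller height and itself has smaller height. Thus κ is an oracle.

**Step 3: denotation is functional.** Suppose r ⊩ J and r ⊩ J′, where J and J′ are both neutral, or both normal at the same type. We claim J = J′, by induction on height.

For a name this is immediate. For a table symbol, treat the premises in order, using Lemma 4 and the induction hypothesis. For an abstraction, (K1) identifies B and C. The induction hypothesis gives f a = f′ a for all but finitely many variables a of type B, and (K3) gives f = f′.

**Step 4: expressions denote their terms.** Suppose M,ρ ⊢ e : J. Let g : M → K be a morphism such that each x ∈ dom ρ is a variable of K and g(ρ(x)) = x. We claim

  |e|_κ ⊩ g(J).

Use induction on the height of the derivation. Rules (var) and (c) are immediate, and (⊥) cannot occur.

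For (λ), with domain B, let a be any variable of type g(B) outside dom ρ. Rename the bound name to a, and extend g by sending it to a. The induction hypothesis and (3) give the condition required in Step 2.

For (if), with test n : s ⇒ B+C, put r = |n|_κ. By induction, r ⊩ g(s) ⇒ g(B+C). By Lemma 5 and (K2), g(s) is an injection.

If it is a left injection, then κ(r) = 1 by definition. If it is a right injection, then κ(r) = 0. Indeed, κ(r) = 1 would make it a left injection as well by Step 3, contradicting (K1). In either case g factors through the quotient belonging to the branch that κ selects. Apply the induction hypothesis to that branch.

**Step 5: conclusion.** Apply Step 4 to the morphism S → K and to normal expressions of t and t′. Their values do not depend on the oracle, by Lemma 6. Hence

  nf(t) ⊩ t ⇐ A  and  nf(t′) ⊩ t′ ⇐ A.

If nf(t) = nf(t′), then Step 3 gives t = t′ in K, contradicting (K1). ∎

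## 9. Proofs of the main results

### Proof of Theorem B

**Part 1.** By (4) and Proposition 11, t = t′ if and only if nf(t) = nf(t′). It remains to compute nf.

Every model occurring in a derivation that starts from (S,∅) has an explicit finite presentation, because each use of (λ) or (if) adds one generator or one equation. In a finitely presented model of a recursively axiomatized essentially algebraic theory, every element is the value of a term in the generators. Definedness and equality of such terms are exactly what partial Horn logic proves from the presentation [13]. They are therefore recursively enumerable, uniformly in the presentation.

A derivation is certified by finitely many facts of this kind. So the relation S,∅ ⊢ e : t ⇐ A is recursively enumerable. Given t, search for such an e. The search terminates by Proposition 9(1). Then compute |e| by Lemma 6.

**Part 2.** We have Γ ⊢ t = t′ : A if and only if the closed terms λΓ.t and λΓ.t′ are equal. Two types are equal if and only if they have the same level and are equal as terms of the corresponding universe. Apply Part 1.

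**Part 3.** Let h : S → H be as in §7. For Γ ⊢ t, t′ : A, we claim that

  t = t′ if and only if ↓(h(t)(γ)) = ↓(h(t′)(γ)) for every valuation γ of h(Γ).  (5)

One direction is clear. For the other, ↓h(λΓ.t) is obtained from these values by iterating lam. So (4) and Part 1 give λΓ.t = λΓ.t′.

Every type of H is inhabited, so every valuation of Γ extends to Γ, x : B. Strengthening now follows from (5).

Suppose Γ ⊢ ΠAB = ΠA′B′. At each valuation γ, applying ↓ gives

  Π(↓h(A)(γ), ↓h(B)(γ)) = Π(↓h(A′)(γ), ↓h(B′)(γ))

in P. At least one valuation exists, so the levels carried by the two symbols agree. Now (5) gives A = A′, and then B = B′. The same argument applies to Σ, + and Id. ∎

### Proof of Corollary C

Let T₁ have Π, Σ and 𝟙 with η, an empty type, intensional identity types, and binary sums with (η₊). It has one universe (U,El) closed under these formers, with El commuting with them strictly. Natural numbers are optional. Types need not belong to the universe, and motives of eliminators are arbitrary types. Let S₁ be its initial model. We embed S₁ into the syntax of T for a suitable level system.

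Let L consist of formal terms in o and the five level operations, reduced by

  ℓ_Π(o,o) = ℓ_Σ(o,o) = ℓ_+(o,o) = ℓ_Id(o) = o.

Let rk be the nesting depth of ℓ_U. This is a level system. Every model M of T yields a model M♭ of T₁: take the disjoint union of the types of all levels, with universe U_o.

Conversely, define in S₁ a type C_i of codes and a decoding family El_i, by recursion on the reduced level i.

- For o, take U and El.
- For ℓ_U(i), take 𝟙, decoding to C_i.
- For ℓ_Π(i,j) and ℓ_Σ(i,j), take Σ(A : C_i). (El_i A → C_j).
- For ℓ_+(i,j), take C_i × C_j.
- For ℓ_Id(i), take Σ(A : C_i). El_i A × El_i A.

In the last three cases, decoding applies the corresponding type former to the decoded components.

These data give a model S′ of T. Its contexts are telescopes of codes. Its types of level i are the terms of C_i, and its terms are those of the decoded types. Type formers use the codes of U at level o and the evident tuples at other levels. The universe U_i is the unique code of level ℓ_U(i). Decoding commutes strictly with all type formers, so the term formers and their equations are inherited from S₁.

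Decoding is a morphism (S′)♭ → S₁. By initiality of S₁, the composite

  S₁ → S♭ → (S′)♭ → S₁

is the identity. Hence S₁ → S♭ is injective. It is computable by recursion on syntax, so Theorem B decides conversion in T₁. ∎
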